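\documentclass[a4paper,11pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\newcommand{\br}{\bar\rho}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Gaussian fluctuations of degenerate conservative SPDEs\\ across free boundaries}
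\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the small noise fluctuations of conservative stochastic PDEs of porous medium type are Gaussian, for every bounded nonnegative initial datum and in every dimension. The datum may vanish on an arbitrary set, no regularity of the free boundary is assumed, and the equation may contain nonlinear convection and a square root noise coefficient. The limit solves a degenerate Langevin equation, which we construct from a uniqueness theorem for the linearized equation in its natural energy class.
\end{abstract}

\section{Introduction}

This paper concerns the small noise behaviour of the equation of fluctuating hydrodynamics
\begin{equation}\label{spde}
\partial_t\rho^\e=\Delta\phi(\rho^\e)-\nabla\cdot\nu(\rho^\e)-\sqrt\e\,\nabla\cdot\big(\sigma(\rho^\e)\circ\dot\xi^\e\big)\quad\text{in }(0,T)\times\T^d,\qquad\rho^\e(0)=\rho_0,
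\end{equation}
when the diffusion degenerates at zero density and the datum $\rho_0\ge0$ is allowed to vanish. As $\e\to0$, the solutions approach the solution of
\begin{equation}\label{pde}
\partial_t\br=\Delta\phi(\br)-\nabla\cdot\nu(\br)\quad\text{in }(0,T)\times\T^d,\qquad\br(0)=\rho_0.
\end{equation}
A formal expansion predicts that their fluctuations, magnified by $\e^{-1/2}$, obey the Langevin equation
\begin{equation}\label{ou}
\partial_tv=\Delta\big(\dot\phi(\br)v\big)-\nabla\cdot\big(\dot\nu(\br)v+\sigma(\br)\dot\xi\big)\quad\text{in }(0,T)\times\T^d,\qquad v(0)=0.
\end{equation}
We give a meaning to \eqref{ou} and prove this prediction for every bounded datum.

Our hypotheses are listed in Section \ref{s:hyp}. They allow the correlated noises $\xi^\e$ to converge to a space-time white noise $\xi$. For every $m>1$ they cover the nonlinear Dean--Kawasaki equations
\begin{equation}\label{model}
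\partial_t\rho^\e=\Delta(\rho^\e)^m-\sqrt\e\,\nabla\cdot\big((\rho^\e)^\gamma\circ\dot\xi^\e\big),\qquad\gamma=\tfrac m2\quad\text{or}\quad\gamma=\tfrac12 .
\end{equation}

Fehrman and Gess proved that \eqref{spde} is well posed \cite{FG24} and identified its large deviations \cite{FG23}. Clini and Fehrman \cite{CF23} proved the central limit theorem when $\rho_0$ is a positive constant. In that case $\br$ is constant, equation \eqref{ou} is diagonal in the Fourier basis, and $\rho^\e$ stays away from zero with high probability. The degeneracy of $\phi$ is therefore never seen.

The situation changes when $\rho_0$ vanishes somewhere. The solution $\br$ then has a free boundary, which can wait, collide with itself and develop singularities. Along this boundary \eqref{ou} loses its parabolicity, and the noise coefficient in \eqref{spde} may be singular. The linearized equation has singular solutions even for a flat travelling front of the porous medium equation. Indeed, the spatial derivative of such a front behaves like the distance to the boundary raised to the power $\frac1{m-1}-1$, and it is not square integrable if $m\ge3$.

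Our main result says that the fluctuations are Gaussian whatever the geometry of the free boundary.

\begin{theorem*}[Theorems \ref{t:main} and \ref{t:mean} below]
Let $d\ge1$, let $\rho_0\in L^\infty(\T^d)$ be nonnegative, and let the noise, the coefficients and the scaling satisfy Assumptions \ref{a:noise}, \ref{a:coef} and \ref{a:scale}. Let $\rho^\e$ be the stochastic kinetic solution of \eqref{spde}, and let $v$ be the Gaussian solution of \eqref{ou} given by Definition \ref{d:ou}. Then, for every $\beta>1+\frac d2$, the following hold.
\begin{enumerate}
\item[i)] As $\e\to0$,
\[
\e^{-1/2}\big(\rho^\e-\E\rho^\e\big)\to v\quad\text{in }L^2\big(\Omega;C([0,T];H^{-\beta}(\T^d))\big).
\]
\item[ii)] The mean $\E\rho^\e$ can be replaced by $\br$ if the pointwise variance $F_1^\e$ of the noise stays bounded or diverges slowly enough.
\end{enumerate}
\end{theorem*}

The scaling regime in part i) is explicit and polynomial. For \eqref{model} it contains the regime of \cite{CF23} when $\gamma=\frac m2$, while for $\gamma=\frac12$ it restricts $F_1^\e$ further. Our proof uses compactness. In contrast with \cite{CF23}, it gives no rate of convergence, and the growth of $F_1^\e$ allowed in part ii) is not explicit.

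\subsection{Structure of the paper}

The rest of this section describes the context and the method. Section \ref{s:prelim} states the hypotheses and treats the three equations in turn: we prove a Harnack inequality for \eqref{pde}, use it to solve \eqref{ou}, and recall what is needed about \eqref{spde}. Section \ref{s:clt} proves the central limit theorem, first for coefficients truncated at a small density and then for the original ones.

\subsection{Particle systems, methods and related literature}

\noindent\emph{\textbf{Relation to particle systems.}}

\noindent
Gess and Heydecker \cite{GH23,GH26} studied the zero range process with jump rate $k^m$ in a limit where the size of the particles vanishes. They derived the porous medium equation, also from data with vacuum, and proved a large deviation principle. Up to normalization, the dynamical rate function is that of \eqref{model} with $\gamma=\frac m2$. Our theorem identifies the Gaussian fluctuations of this continuum model. It also allows the flux $\nu=\phi\,\mathbf e$, $\mathbf e\in\R^d$, which models a weak asymmetry. We prove nothing here about the particle system itself.

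\bigskip
\noindent\emph{\textbf{Overview of the methods.}}

\noindent
The only estimate that we use across the free boundary is the energy estimate in $H^{-1}$. For the linearized equation it controls $\iint av^2$, where $a=\dot\phi(\br)$. Our first step is to prove uniqueness in this class (Proposition \ref{p:unique}). Mollification in space is not available, because nothing is known about the weight $a$ near its zero set. We use instead that the positivity set of $\br$ can only grow. A Harnack inequality bounds $a$ by its values at slightly later times, and also by the squared distance to the later vacuum. These two bounds allow us to test the equation with a backward difference in time, and they exclude any contribution from the free boundary.

The energy estimate does not bound the fluctuations themselves, since the bound diverges as the noise becomes white. We apply it to the response of the solution to an adapted Cameron--Martin shift of the noise, whose energy stays bounded. By Girsanov's theorem and It\^o's representation theorem, the fluctuations converge in $L^2(\Omega)$ once the mean response converges for all such shifts.

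The response solves a linear equation with a random diffusivity. This diffusivity can be very small on small random subsets of $\{\br>0\}$, and the response might accumulate there. We exclude this by a compensated compactness identity, which pairs the response with $\Delta^{-1}(\rho^\e-\br)$ (Proposition \ref{p:response}).

These arguments are carried out for coefficients truncated at the density $\theta$ where the It\^o correction becomes comparable to the diffusion. A one-sided comparison shows that the truncation changes the solution by $o(\sqrt\e)$ (Proposition \ref{p:compare}). The comparison tolerates the logarithmic It\^o correction produced by the square root.

\bigskip
\noindent\emph{\textbf{Overview of the literature.}}

\noindent
The closest earlier result is \cite{CF23}. For linear diffusion, a central limit theorem is proved in \cite{DFG20} and higher order expansions in \cite{GWZ24}. Finite speed of propagation and waiting times for stochastic porous medium equations with conservative noise are established in \cite{GSU26}. For particle systems, nonequilibrium fluctuations around uniformly parabolic limits were obtained by Chang and Yau \cite{CY92} in one dimension, and by Jara and Menezes \cite{JM18} and Landim and Sethuraman \cite{LS26} in dimensions up to three. The linearized porous medium equation has been studied near smooth or flat fronts, where the boundary can be straightened; see \cite{DH98,Kie14,CW23}.

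Several of our tools are classical. The Harnack inequality is of the intrinsic type due to DiBenedetto \cite{DiB88}, see also \cite{DGV12}. We follow his scheme of proof, and include the details in order to cover our convection terms. The $H^{-1}$ method goes back to Br\'ezis \cite{Bre71}. It is used with linear gradient noise in \cite{Tur18}, and with a joint monotonicity condition on drift and noise in \cite{DGG20}. Testing with backward time differences is familiar from \cite{AL83}. Integration by parts through Girsanov's theorem is due to Bismut \cite{Bis81}, and compensated compactness to Murat and Tartar, see \cite{Mur78}.

\section{Preliminaries and solution theory}\label{s:prelim}

\subsection{Hypotheses and notation}\label{s:hyp}

We fix $T>0$ and write $Q=(0,T)\times\T^d$, where $\T^d$ is the unit torus. Double integrals are over $Q$ unless indicated otherwise. We write $\|\cdot\|$ for the norm of $L^2(\T^d)$ and $\langle\cdot,\cdot\rangle$ for the corresponding duality. If $g$ has mean zero, then $\Delta^{-1}g$ is normalized to have mean zero and $\|g\|_{-1}=\|\nabla\Delta^{-1}g\|$. A dot denotes the derivative of a coefficient. Constants $c,C>0$ may depend on $T$, $d$, the datum, the coefficients and the constants in the assumptions, but never on $\e$ or on a regularization parameter.

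\begin{assumption}[Initial data]\label{a:data}
The datum $\rho_0\in L^\infty(\T^d)$ is deterministic and nonnegative. We set $M=\|\rho_0\|_\infty+1$.
\end{assumption}

The hypotheses on the noise are those of \cite{CF23}.

\begin{assumption}[Noise]\label{a:noise}
Let $(B^k)_{k\in\N}$ be independent $\R^d$-valued Brownian motions and let $(\mathcal F_t)$ be their completed filtration. We have $\xi^\e=\sum_kf_k^\e B^k$ and $\xi=\sum_kf_k^0B^k$, with real functions $f^\e_k\in C^1(\T^d)$ and $f^0_k\in L^2(\T^d)$. For $\e\in(0,1)$, the sum $F_1^\e=\sum_k(f_k^\e)^2$ is a finite constant and $F_3^\e=\sum_k|\nabla f_k^\e|^2$ is continuous. For some $\Lambda\ge1$ and all $u\in L^2(\T^d)$,
\begin{equation}\label{noise}
\sum_k\langle f_k^\e,u\rangle^2\le\Lambda\|u\|^2,\qquad\lim_{\e\to0}\sum_k\langle f_k^\e-f^0_k,u\rangle^2=0.
\end{equation}
\end{assumption}

Let $\ell^2=\ell^2(\N;\R^d)$, with norm $|\cdot|$, and let $\K_\e h=\sum_kf_k^\e h_k$. By \eqref{noise}, the operators $\K_\e:\ell^2\to L^2(\T^d;\R^d)$ are uniformly bounded and their adjoints $\K_\e^*$ converge strongly to $\K_0^*$. For a predictable $\ell^2$-valued process $h$ we write
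\[
I(h)=\sum_k\int_0^Th_k\cdot dB^k.
\]

\begin{assumption}[Coefficients]\label{a:coef}
The functions $\phi,\sigma:[0,\infty)\to\R$ and $\nu:[0,\infty)\to\R^d$ are continuous, vanish at zero and are smooth on $(0,\infty)$. There are $m>1$ and $\gamma\in[\frac12,\frac{m+1}2)$ such that:
\begin{itemize}
\item[(i)] $\Lambda^{-1}z^{m-1}\le\dot\phi(z)\le\Lambda z^{m-1}$ and $|\dot\sigma(z)|\le\Lambda z^{\gamma-1}$ for all $z>0$;
\item[(ii)] $|\dot\nu(z)|^2/\dot\phi(z)\to0$ as $z\to0$, and $\nu$ grows at most polynomially;
\item[(iii)] $\sup_{[0,z]}|F|^2\le\Lambda(1+z+|F(z)|^2)$ for all $z\ge0$ and $F\in\{\sigma,\nu\}$.
\end{itemize}
We enlarge $\Lambda$ so that $|\dot\nu|^2\le\Lambda\dot\phi$ on $(0,M]$, and we set $\dot\phi(0)=0$ and $\dot\nu(0)=0$.
\end{assumption}

Condition (iii) is only needed in order to quote the solution theory of \cite{FG24}.

\begin{assumption}[Scaling]\label{a:scale}
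For some $\delta>0$,
\begin{equation}\label{scale}
\lim_{\e\to0}\e^{2\gamma}(F_1^\e)^{m+1}=0\qquad\text{and}\qquad\e\|F_3^\e\|_\infty\le\Lambda\e^\delta.
\end{equation}
\end{assumption}

\begin{example}
Assumption \ref{a:coef} holds for $\phi(z)=z^m$, $\sigma(z)=z^\gamma$ and $\nu(z)=z^n\mathbf e$, with $n>\frac{m+1}2$ and $\mathbf e\in\R^d$. This includes $n=m$, and it includes the Burgers flux if $m<3$. White noise cut off at frequency $N$ satisfies Assumption \ref{a:noise}, with $F_1^\e\asymp N^d$ and $F_3^\e\asymp N^{d+2}$. The regime of \cite{CF23} is $\sqrt\e\,(F_1^\e+\|F_3^\e\|_\infty)\to0$, and it implies \eqref{scale} whenever $\gamma\ge\frac{m+1}4$.
\end{example}

Assumptions \ref{a:data}, \ref{a:noise} and \ref{a:coef} are in force from now on.

\subsection{The zero noise limit}

We quote the interior H\"older estimate for equations of porous medium type.

\begin{theorem}[\cite{PV93}]\label{t:holder}
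Let $0<u\le L$ be a classical solution of $\partial_tu=\nabla\cdot(\alpha\nabla u-J)$ in $[-1,0]\times B_1$, where $\Lambda^{-1}u^{m-1}\le\alpha\le\Lambda u^{m-1}$ and $|J|\le Lu^{(m-1)/2}$. Then $u$ is H\"older continuous on $[-\frac14,0]\times B_{1/2}$, with exponent and norm depending only on $d,m,\Lambda,L$.
\end{theorem}

Approximate $\rho_0$ in $L^1$ by smooth data with values in $(0,M]$. The corresponding solutions of \eqref{pde} are classical and take values in $(0,M]$; we call them \emph{positive solutions} and extend them periodically to $\R^d$. By the $L^1$-contraction they converge to the usual weak solution $\br$, which satisfies $0\le\br\le M-1$. By Theorem \ref{t:holder}, the convergence is locally uniform for $t>0$. We set
\[
a=\dot\phi(\br),\qquad b=\dot\nu(\br),\qquad P=\{(t,x)\in Q:\br(t,x)>0\},\qquad P_t=\{x:\br(t,x)>0\}.
\]
Then $P$ is open, $|b|^2\le\Lambda a$, and $\br$ is smooth in $P$ by uniformly parabolic regularity theory.

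We first show how positivity spreads.

\begin{lemma}\label{l:barrier}
There are $q,c_0,c>0$, depending only on $d,m,\Lambda$, with the following property. Let $u$ be a positive solution with $u(t_1,\cdot)\ge k>0$ on $B_r(x_1)$. Define $R(t)$ and $k(t)$ by
\[
k(t)=k\,(r/R(t))^q,\qquad RR'=c_0\,k(t)^{m-1},\qquad R(t_1)=r.
\]
Then $u(t,\cdot)\ge c\,k(t)$ on $B_{R(t)/2}(x_1)$ for all $t\in[t_1,t_1+1]$.
\end{lemma}

\begin{proof}
Take $(t_1,x_1)=(0,0)$, and set
\[
p=\frac m{m-1},\qquad y=\Big(1-\frac{|x|^2}{R^2}\Big)_+,\qquad\Psi=\frac{e^{-m\Lambda t/2}}{2m\Lambda}\,k(t)^my^p .
\]
The function $\Theta=\phi(u)$ solves $\partial_t\Theta=\alpha\Delta\Theta-\dot\nu(u)\cdot\nabla\Theta$ with $\alpha=\dot\phi(u)$, and $\Theta>\Psi$ at time zero. It suffices to prove that $\Theta>\Psi$ up to time one.

Otherwise there is a first contact point. At this point $y>0$ and
\begin{equation}\label{contact}
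0\le\partial_t\Psi-\alpha\Delta\Psi+\sqrt{\Lambda\alpha}\,|\nabla\Psi|.
\end{equation}
Moreover, $\Theta=\Psi$ implies that $\alpha=\vartheta\,k(t)^{m-1}y$ with $\vartheta\in[C_1^{-1},C_1]$, where $C_1$ depends only on $m$ and $\Lambda$. We compute
\[
\frac{\partial_t\Psi}\Psi=-\frac{m\Lambda}2+\frac{R'}R\Big(2p\frac{1-y}y-mq\Big),\qquad
\frac{\Delta\Psi}\Psi=\frac{4p(p-1)(1-y)}{R^2y^2}-\frac{2dp}{R^2y},
\]
and, by Young's inequality,
\[
\sqrt{\Lambda\alpha}\,\frac{|\nabla\Psi|}\Psi=\frac{2p\sqrt{\Lambda\alpha(1-y)}}{Ry}\le\frac{2p(p-1)\alpha(1-y)}{R^2y^2}+\frac{m\Lambda}2.
\]
Hence \eqref{contact} gives
\[
0\le2p\,\frac{1-y}y\big(c_0-(p-1)\vartheta\big)+2dp\,\vartheta-mqc_0.
\]
This is false if $c_0=(p-1)/C_1$ and $q>2dpC_1/(mc_0)$.
\end{proof}

The next proposition contains all that we use about the free boundary.

\begin{proposition}[Harnack inequality]\label{p:harnack}
For all $x,y\in\T^d$ and $0<s<t\le\min(2s,s+\frac12)$,
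\begin{equation}\label{harnack}
a(s,x)\le C\Big(a(t,y)+\frac{|x-y|^2}{t-s}\Big).
\end{equation}
In particular, the sets $P_t$ increase with $t$.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{harnack} with $u^{m-1}$ in place of $a$, for a positive solution $u$. Let $T_0\ge2$ be a constant to be fixed, and set
\[
k_0=u(s,x),\qquad\tau=\frac{t-s}{T_0},\qquad l^2=\tau k_0^{m-1},\qquad Q_\lambda=[s-\lambda^2\tau,s]\times\overline B_{\lambda l}(x).
\]
Choose $\lambda\in[0,1)$ maximizing $(1-\lambda)^q\max_{Q_\lambda}u$. Let $k_1=u(t_1,x_1)$ be the maximum of $u$ on $Q_\lambda$, and let $\mu=(1-\lambda)/2$. Comparing $\lambda$ with $0$ and with $\lambda+\mu$ gives
\[
k_1\ge(2\mu)^{-q}k_0\ge k_0,\qquad u\le2^qk_1\quad\text{on }[t_1-\mu^2\tau,t_1]\times B_{\mu l}(x_1).
\]

Let $\tau_1=(\mu l)^2k_1^{1-m}$, so that $\tau_1\le\mu^2\tau\le1$. The function $w=k_1^{-1}u(t_1+\tau_1\,\cdot\,,x_1+\mu l\,\cdot\,)$ satisfies the hypotheses of Theorem \ref{t:holder}, with
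\[
w\le2^q,\qquad\alpha=k_1^{1-m}\dot\phi(k_1w),\qquad|J|=\sqrt{\tau_1}\,k_1^{-(m+1)/2}|\nu(k_1w)|\le Cw^{(m+1)/2}.
\]
Hence $u(t_1,\cdot)\ge k_1/2$ on $B_r(x_1)$, where $r=c_1\mu l$ and $c_1\in(0,\frac12]$ depends only on $d,m,\Lambda$.

Apply Lemma \ref{l:barrier} with $k=\frac12(2\mu)^{-q}k_0$. The parameter $\mu$ cancels in $kr^q=c_2k_0l^q$. With $n=2+q(m-1)$ we obtain
\[
k(t)=c_2k_0\Big(\frac l{R(t)}\Big)^q,\qquad\Big(\frac{R(t)}l\Big)^n=(c_1\mu)^n+c_3\frac{t-t_1}\tau,
\]
where $c_2$ and $c_3$ do not depend on $T_0$. We have $t-t_1\le1$ and $(t-t_1)/\tau\in[T_0,T_0+1]$. Fix $T_0$ with $c_3T_0\ge4^n$. Then $4l\le R(t)\le Cl$, so $u(t,\cdot)\ge ck_0$ on $B_{2l}(x_1)\supset B_l(x)$. Thus either $k_0\le Cu(t,y)$, or $|x-y|\ge l$. The second alternative says that $k_0^{m-1}\le T_0|x-y|^2/(t-s)$.
\end{proof}

\subsection{The degenerate Ornstein--Uhlenbeck process}

We first solve \eqref{ou} with the noise replaced by a source $j\in L^2(Q;\R^d)$:
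\begin{equation}\label{lin}
\partial_tv=\Delta(av)-\nabla\cdot(bv+j),\qquad v(0)=0.
\end{equation}

\begin{definition}\label{d:energy}
An \emph{energy solution} of \eqref{lin} is a weakly continuous curve $v:[0,T]\to H^{-1}(\T^d)$ of distributions with mean zero that has the following properties.
\begin{itemize}
\item[(i)] We have $\|v(t)\|_{-1}\to0$ as $t\to0$.
\item[(ii)] The restriction of $v$ to $P$ is a function, and $\iint_Pav^2<\infty$.
\item[(iii)] For all $f\in C^\infty(\T^d)$ and $t\in[0,T]$,
\[
\langle v(t),f\rangle=\int_0^t\!\!\int_{P_s}v\,(a\Delta f+b\cdot\nabla f)\,dx\,ds+\int_0^t\!\!\int_{\T^d}j\cdot\nabla f\,dx\,ds.
\]
\end{itemize}
\end{definition}

The definition imposes no boundary condition, and it allows $v$ to have a singular part on the free boundary.

\begin{proposition}\label{p:unique}
Equation \eqref{lin} has at most one energy solution.
\end{proposition}

\begin{proof}
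Let $v$ be an energy solution with $j=0$. Set
\[
H=\Delta^{-1}v,\qquad w=\one_P\sqrt a\,v,\qquad g=\one_P\,bv,\qquad z_{r,t}=\int_r^t\sqrt{a(s)}\,w(s)\,ds.
\]
Then $w\in L^2(Q)$, $|g|\le\sqrt\Lambda\,|w|$, and
\begin{equation}\label{increment}
v(t)-v(r)=\Delta z_{r,t}-\nabla\cdot\int_r^tg\,ds.
\end{equation}
Since $v$ is bounded in $H^{-1}$, the functions $z_{r,t}$ are bounded in $H^1(\T^d)$. For almost every $t$ we have $w(t)\in L^2(\T^d)$ and
\begin{equation}\label{slice}
\Delta H(t)=w(t)/\sqrt{a(t)}\quad\text{as distributions on }P_t.
\end{equation}

\emph{Step 1: there is no boundary term.} Fix such a $t$, and let $\max(\frac t2,t-\frac12)\le r<t$. We claim that
\begin{equation}\label{parts}
\int_{\T^d}\nabla H(t)\cdot\nabla z_{r,t}=-\int_{P_t}\frac{w(t)}{\sqrt{a(t)}}\,z_{r,t}.
\end{equation}
This follows from \eqref{slice} if $P_t=\T^d$. Otherwise let $D$ be the distance to $\T^d\setminus P_t$. Fix $t'\in(r,t)$, and write $z=z_{r,t'}$ and $W=\int_r^t|w|\,ds\in L^2(\T^d)$. Apply \eqref{harnack} once with $y=x$, and once with $y$ a point of $\T^d\setminus P_t$ nearest to $x$. This gives
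\begin{equation}\label{twobounds}
|z|\le C\sqrt{a(t)}\,W,\qquad|z|\le C(t-t')^{-1/2}\,D\,W.
\end{equation}
Let $\zeta_\eta=\min(1,(D/\eta-1)_+)$. The function $\zeta_\eta z\in H^1(\T^d)$ has compact support in $P_t$, so it is an admissible test function in \eqref{slice}. By the second bound in \eqref{twobounds},
\[
\|z\nabla\zeta_\eta\|\le C(t-t')^{-1/2}\,\|W\one_{\{0<D\le2\eta\}}\|\to0\qquad\text{as }\eta\to0.
\]
Also $z=0$, and hence $\nabla z=0$, almost everywhere outside $P_t$. Therefore $\zeta_\eta z\to z$ in $H^1(\T^d)$. The first bound in \eqref{twobounds} and dominated convergence now give \eqref{parts} with $z_{r,t'}$ in place of $z_{r,t}$.

As $t'\uparrow t$ we have $z_{r,t'}\rightharpoonup z_{r,t}$ in $H^1(\T^d)$, and the first bound in \eqref{twobounds} is uniform in $t'$. This proves \eqref{parts}.

\emph{Step 2: the energy inequality.} Let $E=\frac12\|\nabla H\|^2$. By convexity, \eqref{increment} and \eqref{parts},
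\[
\frac{E(t)-E(t-\tau)}\tau\le\frac1\tau\int_{\T^d}\nabla H(t)\cdot\nabla\big(H(t)-H(t-\tau)\big)=-\int_{\T^d}\big(w\,w_\tau+\nabla H\cdot g_\tau\big)(t)
\]
for almost every $t$ and $\tau\le\min(\frac t2,\frac12)$, where
\[
w_\tau(t)=\frac{\one_{P_t}}{\tau\sqrt{a(t)}}\int_{t-\tau}^t\sqrt a\,w\,ds,\qquad g_\tau(t)=\frac1\tau\int_{t-\tau}^tg\,ds.
\]
As $\tau\to0$ we have $w_\tau\to w$ almost everywhere, by Lebesgue's theorem in the time variable. By \eqref{harnack}, $|w_\tau|$ is bounded by a multiple of the maximal function of $w$ in time. Thus $w_\tau\to w$ in $L^2((t_0,T)\times\T^d)$ for every $t_0>0$, and likewise $g_\tau\to g$. Integrating over $(t_0,t_1)$ and letting $\tau\to0$, we find for almost all $0<t_0<t_1$ that
\[
E(t_1)-E(t_0)\le\int_{t_0}^{t_1}\big(\sqrt{2\Lambda E}\,\|w\|-\|w\|^2\big)\,dt\le\frac\Lambda2\int_{t_0}^{t_1}E\,dt.
\]
Since $E(t_0)\to0$ as $t_0\to0$, Gr\"onwall's lemma and weak continuity give $v=0$.
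\end{proof}

The following stability lemma is stated for random coefficients, as needed in Section \ref{s:clt}.

\begin{lemma}\label{l:stable}
Let $v_n\in L^2(\Omega\times Q)$, and let $A_n>0$ and $V_n$ be scalar and vector valued random fields on $Q$. Suppose that:
\begin{itemize}
\item[(a)] $A_n$ and $V_n/\sqrt{A_n}$ are uniformly bounded, and converge in measure on $\Omega\times Q$ to $a$ and $\one_Pb/\sqrt a$;
\item[(b)] $\E\iint A_nv_n^2\le C$, and $\|\E v_n(t)\|_{-1}^2\le Ct$ for all $t$;
\item[(c)] for some $r_n\to0$ and $j_n\rightharpoonup j$ in $L^2(Q)$,
\[
\partial_t\E v_n=\Delta\big(\E[A_nv_n]+r_n\big)-\nabla\cdot\big(\E[V_nv_n]+j_n\big);
\]
\item[(d)] for each $\psi\in C_c^\infty(P)$ there are random fields $Y_n\to\psi/\sqrt a$ in $L^2(\Omega\times Q)$ such that
\[
\E\iint\big(\psi-Y_n\sqrt{A_n}\big)v_n\to0.
\]
\end{itemize}
Then $\E v_n$ converges in $C([0,T];H^{-\beta})$, for all $\beta>1$, to an energy solution of \eqref{lin}. Condition (d) follows from (a) if the $A_n$ have a uniform positive lower bound on each compact subset of $P$.
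\end{lemma}

\begin{proof}
The curves $\E v_n$ are bounded in $L^\infty(0,T;H^{-1})$, and their derivatives are bounded in $L^2(0,T;H^{-2})$. Along a subsequence they converge in $C([0,T];H^{-\beta})$ to a weakly continuous curve $v$ in $H^{-1}$ with $\|v(t)\|_{-1}^2\le Ct$. We may also assume that $\E[\sqrt{A_n}v_n]\rightharpoonup w$ in $L^2(Q)$. By (b), whenever $Y_n\to Y$ in $L^2(\Omega\times Q)$ and $Y$ is deterministic,
\[
\E\iint Y_n\sqrt{A_n}\,v_n\to\iint Yw.
\]
With (d), this shows that $v=w/\sqrt a$ on $P$. With (a), it shows that $\E[A_nv_n]\rightharpoonup\one_Pav$ and $\E[V_nv_n]\rightharpoonup\one_Pbv$. So $v$ is an energy solution, and the whole sequence converges by Proposition \ref{p:unique}. For the last assertion take $Y_n=\psi/\sqrt{A_n}$.
\end{proof}

\begin{theorem}\label{t:lin}
For every $j\in L^2(Q;\R^d)$, equation \eqref{lin} has a unique energy solution $v^j$. The map $j\mapsto v^j$ is linear, and $\|v^j(t)\|_{-1}\le C\int_0^t\|j\|\,ds$.
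\end{theorem}

\begin{proof}
Mollify $a$ and $\one_Pb/\sqrt a$ at scale $\frac1n$, obtaining $a_n$ and $y_n$. Set $A_n=a_n+\frac1n$ and $V_n=\sqrt{A_n}\,y_n$. The solution $v_n$ of \eqref{lin} with these smooth nondegenerate coefficients satisfies
\[
\frac d{dt}\|v_n\|_{-1}^2+2\int A_nv_n^2\le2\|v_n\|_{-1}\|V_nv_n+j\|\le\int A_nv_n^2+\Lambda\|v_n\|_{-1}^2+2\|v_n\|_{-1}\|j\|.
\]
Gr\"onwall's lemma gives condition (b) and the stated bound. Apply Lemma \ref{l:stable} and Proposition \ref{p:unique}.
\end{proof}

By Theorem \ref{t:lin}, for each $t\in[0,T]$ and $f\in C^\infty(\T^d)$ there is a unique $G^{t,f}\in L^2(Q;\R^d)$ such that
\begin{equation}\label{green}
\langle v^j(t),f\rangle=\iint G^{t,f}\cdot j\qquad\text{for all }j\in L^2(Q;\R^d).
\end{equation}
It vanishes after time $t$. We solve \eqref{ou} by inserting $j=\sigma(\br)\dot\xi$ in this formula.

\begin{definition}\label{d:ou}
The solution of \eqref{ou} is the centred Gaussian process $v$ given by
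\[
\langle v(t),f\rangle=\sum_k\int_0^t\big\langle\sigma(\br)G^{t,f},f_k^0\big\rangle\cdot dB^k=I\big(\K_0^*(\sigma(\br)G^{t,f})\big).
\]
\end{definition}

\begin{remark}
If $\br$ is smooth and positive, then $G^{t,f}=\one_{[0,t]}\nabla u$, where $u$ solves the backward equation $\partial_su+a\Delta u+b\cdot\nabla u=0$ with $u(t)=f$. So $v$ is the usual mild solution. In general, $v(t)$ is supported in $\overline{P_t}$. Indeed, if $f$ is supported outside this set, then Definition \ref{d:energy}(iii) gives $G^{t,f}=\one_{[0,t]}\nabla f$, and hence $\sigma(\br)G^{t,f}=0$.
\end{remark}

\subsection{The generalized Dean--Kawasaki equation}

Since $F_1^\e$ is constant, the It\^o form of \eqref{spde} for regular coefficients is
\begin{equation}\label{ito}
d\rho=\big(\Delta\Phi(\rho)-\nabla\cdot\nu(\rho)\big)dt-\sqrt\e\,\nabla\cdot\big(\sigma(\rho)\,d\xi^\e\big),\qquad\dot\Phi=\dot\phi+\tfrac12\e F_1^\e\,\dot\sigma^2.
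\end{equation}
Fix smooth nondecreasing functions $\chi$ and $\pi$ on $\R$ such that $\chi=0$ on $(-\infty,\frac12]$, $\chi=1$ on $[1,\infty)$, $\pi(z)=z$ for $z\le1$, $\pi$ is constant on $[2,\infty)$, and $\dot\pi\le1$. For a coefficient $F$ and $0<\eta<1\le L$, define
\[
F_{\eta,L}(z)=\chi(z/\eta)\,F\big(L\pi(z/L)\big),
\]
extended by zero to $z\le0$. This smooth function agrees with $F$ on $[\eta,L]$, and its derivative has compact support.

Assumption \ref{a:coef} implies the hypotheses of \cite{FG24}, as listed in \cite[Assumption 2.6]{CF23}, for every sufficiently large integrability exponent. They also hold, uniformly in $\eta$, for the coefficients
\begin{equation}\label{approx}
\phi^\eta(z)=\phi(z)+\eta z,\qquad\nu,\qquad\sigma^\eta=\sigma_{\eta,1/\eta}.
\end{equation}
We use stochastic kinetic solutions only through the following statement.

\begin{theorem}[{\cite[Theorems 5.20 and 5.29]{FG24}, see also \cite[Section 2.3]{CF23}}]\label{t:FG}\
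\begin{itemize}
\item[(i)] Equation \eqref{ito} with coefficients \eqref{approx} and datum $\rho_0$ has a nonnegative weak solution $\rho^{\e,\eta}$, with paths in $L^2(0,T;H^1)$. If $\e\|F_3^\e\|_\infty\le\Lambda$, then $\sup_t\E\int(\rho^{\e,\eta}(t))^p\le C_p$ for every $p\in[1,\infty)$.
\item[(ii)] Equation \eqref{spde} has a unique stochastic kinetic solution $\rho^\e$. Its paths are continuous in $L^1(\T^d)$, and $\rho^{\e,\eta}\to\rho^\e$ in $L^1(Q)$ in probability as $\eta\to0$.
\item[(iii)] Consider any smooth coefficients that vanish at zero, with $\dot\phi$ between two positive constants and $\dot\nu,\dot\sigma$ compactly supported. Then \eqref{ito} has a nonnegative weak solution in $L^2(\Omega\times Q)$ with datum $\rho_0$.
\end{itemize}
\end{theorem}

All our $H^{-1}$ estimates come from one inequality.

\begin{lemma}\label{l:energy}
Let $D,U,J,\Sigma$ be predictable and belong to $L^2(\Omega\times Q)$. Suppose that $D(0)=0$ and
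\[
dD=(\Delta U-\nabla\cdot J)\,dt-\sqrt\e\,\nabla\cdot(\Sigma\,d\xi^\e).
\]
Then $D\in L^2(\Omega;C([0,T];H^{-1}))$ and
\[
d\|D\|_{-1}^2\le\Big(-2\langle U,D\rangle+\e F_1^\e\|\Sigma\|^2+2\|D\|_{-1}\|J\|\Big)dt+d\mathcal N,
\]
where $\mathcal N$ is a martingale with quadratic variation $d[\mathcal N]\le4\e F_1^\e\|D\|_{-1}^2\|\Sigma\|^2dt$.
\end{lemma}

\begin{proof}
Apply It\^o's formula for the squared norm \cite[Theorem 4.2.5]{LR15} in the triple $L^2\subset H^{-1}\subset H^{-2}$. By Plancherel's theorem, $\sum_i\|\partial_iu\|_{-1}^2\le\|u\|^2$. Hence
\begin{equation}\label{HS}
\sum_{k,i}\|\partial_i(\Sigma f_k^\e)\|_{-1}^2\le F_1^\e\|\Sigma\|^2,
\end{equation}
which bounds both the It\^o term and the quadratic variation.
\end{proof}

\section{The central limit theorem}\label{s:clt}

\subsection{The central limit theorem for truncated coefficients}

In this subsection we assume only that $\e F_1^\e\to0$. Define $\kappa$ and $\theta$ by
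\begin{equation}\label{theta}
\kappa=\e(1+F_1^\e)=\theta^{m+1-2\gamma}.
\end{equation}
We take $\kappa\le\frac12$. Note that $\theta^m\le\kappa$, $\theta^{m+1}=\kappa\theta^{2\gamma}$ and $\theta\ge\e^C$. Let $\nu_\theta=\nu_{\theta,M}$ and $\sigma_\theta=\sigma_{\theta,M}$, and let $\phi_\theta$ and $\Phi_\theta$ vanish at zero and satisfy
\[
\dot\phi_\theta(z)=(\dot\phi)_{\theta,M}(z)+\big(1-\chi(z/\theta)\big)\theta^{m-1},\qquad\dot\Phi_\theta=\dot\phi_\theta+\tfrac12\e F_1^\e\,\dot\sigma_\theta^2.
\]
We write $\varrho=\varrho^\e\ge0$ for the solution, given by Theorem \ref{t:FG}(iii), of
\begin{equation}\label{trunc}
d\varrho=\big(\Delta\Phi_\theta(\varrho)-\nabla\cdot\nu_\theta(\varrho)\big)dt-\sqrt\e\,\nabla\cdot\big(\sigma_\theta(\varrho)\,d\xi^\e\big),\qquad\varrho(0)=\rho_0.
\end{equation}

Let $[z]=(z\vee\theta)\wedge M$. Assumption \ref{a:coef} and \eqref{theta} give, for all $z\in\R$,
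\begin{equation}\label{coef}
\dot\phi_\theta\asymp[z]^{m-1},\qquad|\dot\nu_\theta|^2\le C[z]^{m-1},\qquad|\sigma_\theta|\le C,\qquad\e F_1^\e\,\dot\sigma_\theta^2\le C\kappa[z]^{2\gamma-2}\le C[z]^{m-1}.
\end{equation}
Let $A(x,y)$, $V(x,y)$ and $S(x,y)$ be the averages of $\dot\Phi_\theta$, $\dot\nu_\theta$ and $\dot\sigma_\theta$ over the interval with endpoints $x$ and $y$. These are the difference quotients of the coefficients. Since $\e F_1^\e\dot\sigma_\theta^2=2(\dot\Phi_\theta-\dot\phi_\theta)$ and $\dot\phi_\theta\ge c\dot\Phi_\theta$, Jensen's inequality yields
\begin{equation}\label{secant}
c\theta^{m-1}\le A\le C,\qquad|V|^2\le CA,\qquad\e F_1^\e S^2\le(2-c)A.
\end{equation}
For $x,y\ge0$, averaging over the upper half of the interval also yields
\begin{equation}\label{lower}
A(x,y)\ge c\,[x\vee y]^{m-1},\qquad A(x,y)(x-y)^2\ge c\min\big(|x-y|^{m+1},|x-y|^2\big).
\end{equation}

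Finally, $\kappa[z]^{2\gamma-2}\le C(\kappa+\theta^{m-1})$. Hence $\dot\Phi_\theta\to\dot\phi$ and $\dot\nu_\theta\to\dot\nu$ uniformly on $[0,M]$ as $\kappa\to0$. By Assumption \ref{a:coef}(ii), $|\dot\nu_\theta(z)|^2/\dot\Phi_\theta(z)\to0$ as $z\to0$, uniformly in $\theta$. Therefore, if $\kappa\to0$ and $x,y\ge0$ both tend to $z\in[0,M)$, then
\begin{equation}\label{seclim}
A(x,y)\to\dot\phi(z),\qquad\frac{V(x,y)}{\sqrt{A(x,y)}}\to\one_{\{z>0\}}\frac{\dot\nu(z)}{\dot\phi(z)^{1/2}}.
\end{equation}

We begin with the law of large numbers, together with a better estimate for the mean.

\begin{lemma}\label{l:lln}
As $\kappa\to0$,
\[
\varrho\to\br,\qquad\Phi_\theta(\varrho)\to\phi(\br),\qquad\nu_\theta(\varrho)\to\nu(\br)\qquad\text{in }L^2(\Omega\times Q),
\]
and $\kappa^{-1/2}(\E\varrho-\br)\to0$ in $C([0,T];H^{-\beta})$ for every $\beta>1$. These conclusions do not require \eqref{noise}.
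\end{lemma}

\begin{proof}
Let $D=\varrho-\br$, and evaluate $A$ and $V$ at $(\varrho,\br)$. Lemma \ref{l:energy} applies with
\[
U=AD+r,\qquad J=VD+r',\qquad\Sigma=\sigma_\theta(\varrho),
\]
where $r=(\Phi_\theta-\phi)(\br)$ and $r'=(\nu_\theta-\nu)(\br)$. These remainders satisfy
\[
|r|\le C\theta^m+C\kappa\int_{\theta/2}^Mz^{2\gamma-2}dz\le C\kappa|\log\kappa|,\qquad|r'|^2\le C\theta^{m+1}=o(\kappa).
\]
By \eqref{lower} and Young's inequality, $2|rD|\le\frac12AD^2+C|r|^{1+1/m}\le\frac12AD^2+C\kappa$. Using \eqref{secant} and Gr\"onwall's lemma, we obtain
\[
\E\|D(t)\|_{-1}^2+\E\int_0^t\!\!\int AD^2\le C\kappa t.
\]
By \eqref{lower}, $D\to0$ in $L^2(\Omega\times Q)$, and hence $U\to0$ and $J\to0$ in this space. This is the first assertion.

For the second, apply Lemma \ref{l:stable} to $\kappa^{-1/2}D$ along any sequence with $\kappa\to0$. Condition (a) follows from \eqref{seclim}, and (b) from the last display. Condition (c) holds with $j=0$, since $r$ and $r'$ are $o(\sqrt\kappa)$. Condition (d) holds because $A\ge c\br^{m-1}$. The limit is $v^0=0$.
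\end{proof}

We now perturb the noise. Let $h$ be a bounded predictable $\ell^2$-valued process and let $\lambda\in(0,1]$. Let $\varrho^\lambda$ solve \eqref{trunc} with $dB^k$ replaced by $dB^k+\lambda h_k\,dt$. For fixed $\e$ the coefficients are Lipschitz and $\K_\e h$ is bounded. By \eqref{HS} and \eqref{secant}, the equation is therefore weakly monotone and coercive in the triple $L^2\subset H^{-1}\subset H^{-2}$, after subtracting the conserved mean. It has a unique solution by \cite[Theorem 4.2.4]{LR15}.

By the theorems of Girsanov and Yamada--Watanabe \cite[Appendix E]{LR15},
\begin{equation}\label{girsanov}
\text{the law of $\varrho^\lambda$ under $\mathcal E_\lambda\,d\P$ is the law of $\varrho$ under $\P$},
\end{equation}
where $\mathcal E_\lambda=\exp(-\lambda I(h)-\frac{\lambda^2}2\int_0^T|h|^2dt)$. In particular $\varrho^\lambda\ge0$. We call
\[
u=\frac{\varrho^\lambda-\varrho}{\lambda\sqrt\e}
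\]
the \emph{response} to $h$. With $A,V,S$ evaluated at $(\varrho^\lambda,\varrho)$, it solves
\begin{equation}\label{response}
du=\big(\Delta(Au)-\nabla\cdot(Vu+j)\big)dt-\sqrt\e\,\nabla\cdot(Su\,d\xi^\e),\qquad j=\sigma_\theta(\varrho^\lambda)\K_\e h,\qquad u(0)=0.
\end{equation}
The next lemma relates the response to the fluctuations
\[
X^\e(t,f)=\e^{-1/2}\langle\varrho^\e(t)-\E\varrho^\e(t),f\rangle,\qquad f\in C^\infty(\T^d).
\]

\begin{lemma}\label{l:ibp}
For all $t\in[0,T]$,
\begin{equation}\label{respenergy}
\E\|u(t)\|_{-1}^2+\E\int_0^t\!\!\int Au^2\le C\Big(\int_0^t\big(\E|h|^2\big)^{1/2}ds\Big)^2.
\end{equation}
Moreover, for fixed $\e$ and $h$,
\begin{equation}\label{ibp}
\E\big[X^\e(t,f)\,I(h)\big]=\lim_{\lambda\to0}\E\langle u(t),f\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|j\|\le C|h|$. Lemma \ref{l:energy} and \eqref{secant} give
\[
\frac d{dt}\E\|u\|_{-1}^2+c\,\E\int Au^2\le C\,\E\|u\|_{-1}^2+C\big(\E\|u\|_{-1}^2\big)^{1/2}\big(\E|h|^2\big)^{1/2},
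\]
and \eqref{respenergy} follows. Write $X=X^\e(t,f)$. By \eqref{girsanov}, $\E[\mathcal E_\lambda(X+\lambda\langle u(t),f\rangle)]=\E X$, that is,
\[
\E\big[\mathcal E_\lambda\langle u(t),f\rangle\big]=\E\big[X\,\lambda^{-1}(1-\mathcal E_\lambda)\big].
\]
Since $h$ is bounded, $\lambda^{-1}(1-\mathcal E_\lambda)\to I(h)$ in $L^2(\Omega)$. Since $\langle u(t),f\rangle$ is bounded in $L^2(\Omega)$, this proves \eqref{ibp}.
\end{proof}

The main step is to identify the limit of the mean response.

\begin{proposition}\label{p:response}
Let $\e_n\to0$ and $\lambda_n\in(0,1]$. For each $n$ let $h_n$ be a bounded predictable process with $\E\int_0^T|h_n|^2dt\le1$, and suppose that $\E h_n\rightharpoonup\bar h$ in $L^2(0,T;\ell^2)$. Then the corresponding responses satisfy, for every $\beta>1$,
\[
\E u_n\to v^{\bar\jmath}\quad\text{in }C([0,T];H^{-\beta}),\qquad\text{where }\bar\jmath=\sigma(\br)\K_0\bar h.
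\]
\end{proposition}

\begin{proof}
We drop the index $n$ and check the conditions of Lemma \ref{l:stable}. Condition (b) follows from \eqref{respenergy}. The same estimate gives $\E\iint A(\varrho^\lambda-\varrho)^2\le C\e$. By \eqref{lower} and Lemma \ref{l:lln}, both $\varrho$ and $\varrho^\lambda$ converge to $\br$ in $L^2(\Omega\times Q)$. So (a) follows from \eqref{seclim}.

For (c), take expectations in \eqref{response}. If $G\in L^2(Q;\R^d)$, then $\K_\e^*(\sigma_\theta(\varrho^\lambda)G)$ converges in $L^2(\Omega\times(0,T);\ell^2)$ to the deterministic limit $\K_0^*(\sigma(\br)G)$. Pairing with $h$ shows that $\E j\rightharpoonup\bar\jmath$.

It remains to prove (d). Let $\psi\in C_c^\infty(P)$, and set
\[
\zeta=\psi/\phi(\br)\in C_c^\infty(P),\qquad H=\Delta^{-1}(\varrho-\br).
\]
Then
\[
dH=\big(\Phi_\theta(\varrho)-\phi(\br)-e\big)dt-\sqrt\e\,\Delta^{-1}\nabla\cdot\big(\sigma_\theta(\varrho)\,d\xi^\e\big),
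\]
where
\[
e=\int_{\T^d}\big(\Phi_\theta(\varrho)-\phi(\br)\big)dx+\Delta^{-1}\nabla\cdot\big(\nu_\theta(\varrho)-\nu(\br)\big).
\]
By Lemma \ref{l:lln},
\begin{equation}\label{small}
H\to0\ \text{ in }L^2(\Omega\times(0,T);H^2),\qquad e\to0\ \text{ in }L^2(\Omega\times(0,T);H^1).
\end{equation}
We apply It\^o's product rule to $\langle u,\zeta H\rangle$. This is justified by projecting $u$ and $H$ onto finitely many Fourier modes, since $u$ and $\Delta H$ belong to $L^2(\Omega\times Q)$. As $\zeta$ vanishes near $t=0$ and $t=T$, we obtain
\begin{equation}\label{divcurl}
\begin{aligned}
\E\iint\zeta u\big(\phi(\br)-\Phi_\theta(\varrho)\big)={}&\E\iint u\,(H\partial_t\zeta-\zeta e)\\
&+\E\iint\big(Au\,\Delta(\zeta H)+(Vu+j)\cdot\nabla(\zeta H)\big)\\
&+\e\sum_{k,i}\E\int_0^T\big\langle\partial_i(Suf_k^\e),\,\zeta\Delta^{-1}\partial_i(\sigma_\theta(\varrho)f_k^\e)\big\rangle\,dt.
\end{aligned}
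\end{equation}
The first term on the right tends to zero by \eqref{small}, because $u$ is bounded in $L^2(\Omega\times(0,T);H^{-1})$. The second tends to zero by \eqref{small}, because $Au$, $Vu$ and $j$ are bounded in $L^2(\Omega\times Q)$. By \eqref{HS} and \eqref{secant}, the absolute value of the third is at most
\[
C_\zeta\Big(\e F_1^\e\,\E\iint S^2u^2\Big)^{1/2}\Big(\e F_1^\e\,\E\iint\sigma_\theta(\varrho)^2\Big)^{1/2}\le C_\zeta\sqrt\kappa.
\]

The left side of \eqref{divcurl} equals $\E\iint(\psi-Y\sqrt A)u$ with $Y=\zeta\,\Phi_\theta(\varrho)/\sqrt A$, and $Y\to\psi/\sqrt a$ in measure. We have $\Phi_\theta(z)\le Cz[z]^{m-1}$ for $z\ge0$, so \eqref{lower} gives $|Y|\le C_\zeta\,\varrho$. Since $\varrho$ converges in $L^2(\Omega\times Q)$, so does $Y$. This proves (d).
\end{proof}

\begin{theorem}[Central limit theorem for truncated coefficients]\label{t:trunc}
If $\e F_1^\e\to0$, then for every $\beta>1+\frac d2$,
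\[
\e^{-1/2}(\varrho^\e-\E\varrho^\e)\to v\quad\text{in }L^2\big(\Omega;C([0,T];H^{-\beta})\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: convergence at a fixed time.} Fix $t$, $f$ and a sequence $\e_n\to0$. Write $X_n=X^{\e_n}(t,f)$ and $X=\langle v(t),f\rangle$. By It\^o's representation theorem, the variables $I(h)$ with $h$ bounded are dense among the centred variables in $L^2(\mathcal F_T)$. So there are bounded predictable $h_n$ with $\E\int_0^T|h_n|^2dt\le1$ and
\[
\|X_n-X\|_{L^2(\Omega)}\le\E\big[(X_n-X)I(h_n)\big]+\tfrac1n.
\]
Along a subsequence, $\E h_n\rightharpoonup\bar h$. By \eqref{ibp} we can choose $\lambda_n$ so that $\E[X_nI(h_n)]$ and $\E\langle u_n(t),f\rangle$ differ by at most $\frac1n$. Proposition \ref{p:response} and \eqref{green} then give
\[
\E[X_nI(h_n)]\to\iint G^{t,f}\cdot\sigma(\br)\K_0\bar h.
\]
By Definition \ref{d:ou} and It\^o's isometry, $\E[XI(h_n)]=\iint G^{t,f}\cdot\sigma(\br)\K_0\E h_n$, which has the same limit. Since the sequence $\e_n$ was arbitrary, $X^\e(t,f)\to\langle v(t),f\rangle$ in $L^2(\Omega)$.

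\emph{Step 2: increments.} Let $t'<t$ and write $X^\e(t,f)-X^\e(t',f)=I(Z)$. The integrand $Z$ vanishes after time $t$. We claim that, almost everywhere,
\begin{equation}\label{Z}
|Z|\le C\|f\|_{H^1}\ \text{ on }(0,t),\qquad|Z|\le C(t-t')^{1/2}\|f\|_{H^2}\ \text{ on }(0,t').
\end{equation}
Take $h=\mathbf e\,\one_\Gamma\one_{(s,s']}$, where $\Gamma\in\mathcal F_s$ and $\mathbf e\in\ell^2$ is a unit vector. The response vanishes up to time $s$. The process $\one_{\Gamma^c}u$ solves \eqref{response} without source, so it vanishes by Lemma \ref{l:energy}. The right side of \eqref{respenergy} is at most $C(s'-s)^2\P(\Gamma)$. Hence the Cauchy--Schwarz inequality on $\Gamma$ gives
\[
|\E\langle u(t)-u(t'),f\rangle|\le C\|f\|_{H^1}(s'-s)\P(\Gamma).
\]
If $s'\le t'$, the source vanishes on $(t',t)$, and in the same way
\[
|\E\langle u(t)-u(t'),f\rangle|=\Big|\E\int_{t'}^t\!\!\int u\,(A\Delta f+V\cdot\nabla f)\Big|\le C(t-t')^{1/2}\|f\|_{H^2}(s'-s)\P(\Gamma).
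\]
By \eqref{ibp}, the same bounds hold for $\E[\one_\Gamma\int_s^{s'}Z\cdot\mathbf e\,dr]$. The sets $(s,s']\times\Gamma$ form a semiring that generates the predictable $\sigma$-field. Letting $\mathbf e$ range over a countable dense subset of the unit sphere, we obtain \eqref{Z}.

\emph{Step 3: convergence of paths.} Choose $\alpha\in(0,1)$ with $\beta>1+\alpha+\frac d2$. Let $f$ be an element of the real trigonometric basis, with frequency $n\ne0$. By \eqref{Z},
\[
\int_0^T|Z|^2\le C\min\big((t-t')|n|^4,|n|^2\big)\le C(t-t')^\alpha|n|^{2+2\alpha}\qquad\text{almost surely.}
\]
The Burkholder--Davis--Gundy inequality and Kolmogorov's criterion yield
\[
\E\|X^\e(\cdot,f)\|_{C^{\alpha/4}([0,T])}^2\le C|n|^{2+2\alpha}.
\]
By Step 1, the same bounds on the increments, and hence the same estimate, hold for a continuous version of $\langle v,f\rangle$. Step 1 on a fine time grid then gives $\E\sup_t|X^\e(t,f)-\langle v(t),f\rangle|^2\to0$. The zero modes vanish and $\sum_{n\ne0}|n|^{2+2\alpha-2\beta}<\infty$, so dominated convergence completes the proof.
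\end{proof}

\subsection{The central limit theorem for the original coefficients}

We now remove the truncation. High densities are harmless because they are very unlikely.

\begin{lemma}\label{l:tail}
Suppose that $\e\|F_3^\e\|_\infty\le\Lambda\e^\delta$. Then for all $p,q\ge1$,
\[
\E\iint(\rho^{\e,\eta})^p\,\one_{\{\rho^{\e,\eta}>M\}}\le C_{p,q}\,\e^q.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho^{\e,\eta}$ and $y=(\rho-M+1)_+$, so that $y(0)=0$. We apply It\^o's formula to $\int y^n$ with $n\ge4$, as in \cite[Section 3]{CF23}. The diffusion term is nonpositive, the convection term is a divergence, and the terms containing $F_1^\e$ cancel. Thus
\[
\E\int y(t)^n\le\frac\e2n(n-1)\,\E\int_0^t\!\!\int F_3^\e\,y^{n-2}\sigma^\eta(\rho)^2.
\]
Let $\mathcal I=\E\iint y^n$. Theorem \ref{t:FG}(i) and H\"older's inequality show that $\mathcal I$ is finite and $\mathcal I\le C_n\e^\delta\mathcal I^{1-2/n}$. Hence $\mathcal I\le C_n\e^{\delta n/2}$. For $n\ge p$ we have $\rho^p\one_{\{\rho>M\}}\le M^py^n$, and it remains to take $n$ large.
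\end{proof}

Low densities are not unlikely, since they fill the vacuum. Moreover, when $\gamma=\frac12$ the It\^o correction can be unbounded there. The next proof uses the sign of this correction.

\begin{proposition}\label{p:compare}
Suppose that $\e\|F_3^\e\|_\infty\le\Lambda\e^\delta$. Then
\[
\E\sup_{t\in[0,T]}\|\rho^\e(t)-\varrho^\e(t)\|_{-1}^2\le C\theta^{m+1}.
\]
\end{proposition}

\begin{proof}
Let $\eta<\min(\theta,1/M)$ and $\rho=\rho^{\e,\eta}$. Let $\Phi^\eta$ be the function in \eqref{ito} for the coefficients \eqref{approx}. It is determined up to a constant, which we choose so that
\[
R(z)=\Phi^\eta(z)-\eta z-\Phi_\theta(z)
\]
vanishes on $[\theta,M]$. Both $\Phi^\eta(z)-\eta z$ and $\Phi_\theta$ are increasing. Hence, for $x\in[0,\theta]$,
\[
R(x)\le\Phi_\theta(\theta)-\Phi_\theta(x)\le C\theta^m,\qquad-xR(x)\le C\int_x^\theta z\big(z^{m-1}+\kappa z^{2\gamma-2}\big)dz\le C\theta^{m+1}.
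\]
We use the first bound if $R(x)\ge0$ and the second if $R(x)<0$. This gives
\begin{equation}\label{onesided}
-R(x)(x-y)\le C\theta^m|x-y|+C\theta^{m+1}\qquad\text{for }x\in[0,M],\ y\ge0.
\end{equation}
Furthermore, there is $p\ge1$ such that, for all $x\ge0$,
\begin{equation}\label{resid}
R(x)^2\one_{\{x>M\}}+|(\nu-\nu_\theta)(x)|^2+\kappa|(\sigma^\eta-\sigma_\theta)(x)|^2\le C\theta^{m+1}+Cx^p\one_{\{x>M\}}.
\end{equation}

Let $D=\rho-\varrho$, and evaluate $A,V,S$ at $(\rho,\varrho)$. Lemma \ref{l:energy} applies with
\[
U=AD+R(\rho)+\eta\rho,\qquad J=VD+(\nu-\nu_\theta)(\rho),\qquad\Sigma=SD+(\sigma^\eta-\sigma_\theta)(\rho).
\]
Since $\varrho\ge0$, we may use \eqref{onesided} with $y=\varrho$. Together with \eqref{resid}, \eqref{secant} and Young's inequality, this gives
\[
d\|D\|_{-1}^2+c\int AD^2\,dt\le C\big(\|D\|_{-1}^2+\mathcal R\big)dt+d\mathcal N,\qquad d[\mathcal N]\le C\|D\|_{-1}^2\Big(\int AD^2+\mathcal R\Big)dt,
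\]
where
\[
\mathcal R=\theta^{m+1}+\theta^{1-m}\int_{\T^d}\big(\rho^p\one_{\{\rho>M\}}+\eta^2\rho^2\big).
\]
Taking expectations and applying Gr\"onwall's lemma bounds $\sup_t\E\|D\|_{-1}^2+\E\iint AD^2$ by $C\,\E\int_0^T\mathcal R$. The Burkholder--Davis--Gundy inequality then gives the same bound for $\E\sup_t\|D\|_{-1}^2$. By Lemma \ref{l:tail} and $\theta\ge\e^C$,
\[
\E\sup_t\|\rho^{\e,\eta}-\varrho\|_{-1}^2\le C\theta^{m+1}+C\eta^2\theta^{1-m}.
\]

Along a subsequence $\eta\to0$, almost surely $\rho^{\e,\eta}(t)\to\rho^\e(t)$ in $L^1$ for almost every $t$. The norm $\|\cdot\|_{-1}$ is lower semicontinuous under convergence of distributions, and $\rho^\e-\varrho$ is continuous in time as a distribution. Fatou's lemma completes the proof.
\end{proof}

We can now prove the two parts of the main result.

\begin{theorem}[Central limit theorem]\label{t:main}
Let Assumptions \ref{a:data}--\ref{a:scale} hold. Let $\rho^\e$ be the stochastic kinetic solution of \eqref{spde}, and let $v$ be the solution of \eqref{ou} from Definition \ref{d:ou}. Then, for every $\beta>1+\frac d2$,
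\[
\lim_{\e\to0}\E\sup_{t\in[0,T]}\big\|\e^{-1/2}\big(\rho^\e(t)-\E\rho^\e(t)\big)-v(t)\big\|_{H^{-\beta}}^2=0.
\]
\end{theorem}

\begin{proof}
By \eqref{theta} and \eqref{scale},
\[
\big(\theta^{m+1}/\e\big)^{m+1-2\gamma}=\e^{2\gamma}(1+F_1^\e)^{m+1}\to0.
\]
In particular $\kappa\to0$, so Theorem \ref{t:trunc} applies. By Proposition \ref{p:compare}, the process $\e^{-1/2}(\rho^\e-\varrho^\e)$ and its mean tend to zero in $L^2(\Omega;L^\infty(0,T;H^{-1}))$.
\end{proof}

\begin{theorem}[Centring at the zero noise limit]\label{t:mean}
Let $\beta>1$. There is a nondecreasing function $\omega$ with $\omega(0+)=0$, which depends on the noise only through $\Lambda$ and $\delta$, such that under Assumptions \ref{a:data}--\ref{a:scale} and for small $\e$,
\[
\sup_{t\in[0,T]}\e^{-1/2}\|\E\rho^\e(t)-\br(t)\|_{H^{-\beta}}\le(1+F_1^\e)^{1/2}\,\omega\big(\e(1+F_1^\e)\big).
\]
Consequently, Theorem \ref{t:main} holds with $\br$ in place of $\E\rho^\e$ if $F_1^\e$ is bounded or diverges slowly enough.
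\end{theorem}

\begin{proof}
For $k\le\frac12$, let $\omega(k)$ be the supremum of $\kappa^{-1/2}\sup_t\|\E\rho^\e-\br\|_{H^{-\beta}}$ over all $\e$ and all noises with $\kappa\le k$ and $\e\|F_3^\e\|_\infty\le\Lambda\e^\delta$. Consider any sequence of such choices with $\kappa\to0$. Proposition \ref{p:compare} gives
\[
\kappa^{-1/2}\sup_t\|\E\rho^\e-\E\varrho^\e\|_{-1}\le C\theta^\gamma\to0,
\]
and Lemma \ref{l:lln} gives $\kappa^{-1/2}\sup_t\|\E\varrho^\e-\br\|_{H^{-\beta}}\to0$. Hence $\omega(0+)=0$. The right side of the stated bound tends to zero, for example, whenever $1+F_1^\e\le\min(\e^{-1/2},\omega(\e^{1/2})^{-1})$.
\end{proof}

\end{document}
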